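\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\blacksquare$}
\newcommand{\uq}{\underline q}
\newcommand{\oq}{\overline q}

\title{\vspace{-2cm}A Sharp Threshold for Pure Identity Equilibria\\ in a Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

We determine when the identity game of Ghiglino and Tabasso is guaranteed to have a pure-strategy equilibrium. For every range of abilities and norms, and every strength of conformism, we identify the exact critical value of the benefit from a same-identity neighbor. At or above this value, a pure equilibrium exists on every network, for any number of identities and any statuses, and it can be found in polynomial time. Below it, existence can fail with two identities and is NP-hard to decide. The critical value is strictly smaller than the one that guarantees an equilibrium in which everyone shares an identity.

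\setstretch{1.15}

\section{Introduction}

This paper asks when individuals who choose their identities on a social network can settle on a stable configuration. In the model of \citet{GT}, an individual picks an identity and gains $\beta$ for each neighbor who picks the same one. They then choose an action under pressure to conform both to the identity's norm and to those neighbors. The gain from a shared identity is the same at both ends of a link, but the cost of conforming is not. One individual may therefore seek out a neighbor who would rather be left alone.

Theorem~1 of \citet{GT} states that a pure-strategy equilibrium exists exactly when some identity profile satisfies a system of threshold inequalities. The thresholds depend on the profile. The criterion thus calls for a search over profiles and does not say for which primitives the search succeeds. Their general existence result, Corollary~3, requires identical abilities, and in that case peer behavior has no effect on identity choice.

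We give a criterion in terms of primitives and show that it is best possible. Fix the conformity parameters, an interval of abilities and an interval of norms, with no restriction on their size. We define a number $\beta^*$ by means of two explicit one-dimensional integrals. If $\beta\ge\beta^*$, a pure equilibrium exists whatever the network, the number of identities and their statuses. If $\beta<\beta^*$, existence can fail, and deciding it is NP-hard. Below $\beta^*$, therefore, no efficient general test can replace the search over profiles unless $\mathrm P=\mathrm{NP}$.

The threshold has a local interpretation. Start with everyone in one identity. Poorly connected individuals whose abilities are far from those around them may leave it. Each departure makes a neighbor's action more extreme, which can drive out more of that neighbor's contacts. For $\beta\ge\beta^*$, the initial identity can be chosen so that such a cascade never outvotes the contacts who stay. For $\beta<\beta^*$ it may outvote them, whichever identity one starts from. Since some departures can be absorbed, $\beta^*$ lies strictly below the value that guarantees a monomorphic equilibrium.

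Conditional on identities, the action game is a local-average model \citep{FJ,UZ}. If core values did not depend on the profile, identity choice would be a coordination game with individual preferences, which has a potential and hence a pure equilibrium \citep{MS,RS}. Failures of existence are known in related models of group formation \citep{MW}, coevolving opinions and links \citep{BGM}, and identity expression \citep{Golman}. Most closely, \citet{CSZ} and \citet{PCZ} give sufficient conditions for, and local obstructions to, pure equilibria in networks of conformists, rebels and stubborn agents. Their results do not apply here, because those roles are exogenous and payoffs depend only on neighbors' choices. In the identity game, a payoff depends on the choices of distant individuals as well.

Our proofs draw on several earlier ideas. The existence proof uses monotone adjustment in the manner of \citet{Topkis}, although the identity game is not supermodular. The cascade is of the kind studied by \citet{Granovetter}. The non-existence proof embeds matching pennies between two individuals with balanced neighborhoods, as do \citet{PCZ}. Like the hardness results of \citet{KBFN} for Schelling games, it has to do without stubborn agents.

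Section~\ref{sec:model} recalls the model and Section~\ref{sec:eq} puts it in reduced form. Section~\ref{sec:exist} states the main result. Section~\ref{sec:mono} compares the threshold with the one for monomorphic equilibria, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs.

\section{The Model}\label{sec:model}

\subsection{Network and Identities}

\textbf{Network.} The model is that of \citet{GT}. Individuals $N=\{1,\dots,n\}$, $n\ge2$, are the nodes of a connected, undirected network without loops. Individual $i$ has degree $d_i$, and is called a \emph{leaf} if $d_i=1$.

\step{Identities.} There are $M\ge2$ identities. Identity $I$ has status $\mu_I\ge0$ and norm $v_I\ge0$. At an identity profile $s$, the set of holders of $I$ is $N_I$, and $d_{i,I}$ counts the neighbors of $i$ in $N_I$.

\subsection{Individuals and Preferences}

\textbf{Preferences.} Individual $i$ has ability $w_i>0$. With identity $s_i=I$ and action $x_i\ge0$, their utility is
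\begin{equation}\label{eq:U}
U_i=\mu_I+\beta d_{i,I}+x_i-\frac{x_i^2}{2w_i}-\frac\alpha2\,1\{d_{i,I}>0\}(x_i-\bar x_i)^2-\frac\gamma2(x_i-v_I)^2,
\end{equation}
where $\alpha,\beta,\gamma>0$ and $\bar x_i$ is the mean action of $i$'s neighbors in $N_I$.

\step{Timing.} Identities are chosen simultaneously and observed, and then actions are chosen. Each action subgame has a unique equilibrium, with payoffs $V_i(s)$. A \emph{pure equilibrium} is a pure-strategy Nash equilibrium of the game with payoffs $V_i$.

\step{Societies.} Throughout, we fix $\alpha$, $\gamma$ and bounds $0<\underline w<\overline w$ and $0\le\underline v\le\overline v$. A \emph{society} consists of any network, any abilities in $[\underline w,\overline w]$, and any finite set of identities with norms in $[\underline v,\overline v]$ and arbitrary statuses.

\section{Equilibrium}\label{sec:eq}

\subsection{Stage 2: actions}

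We rescale the primitives by setting
\[
t_i=\frac{\alpha w_i}{1+\gamma w_i},\qquad q_I=\frac{(1+\gamma v_I)^2}{2\alpha},\qquad m_I=\mu_I-\frac{\gamma v_I^2}{2}.
\]
The \emph{type} $t_i$ ranges over an interval $[\ell,h]$ of length $\Delta=h-\ell$, and $q_I$ ranges over an interval $[\uq,\oq]$. The differences $m_I-m_J$ are unrestricted. We measure the action of a holder of $I$ by $y_i=\alpha x_i/(1+\gamma v_I)$. Let
\[
\rho_t=\frac t{1+t},\qquad R_t(y)=\rho_t(1+y)=t+\rho_t(y-t),\qquad L(t,y)=\frac{(y-t)^2}{1+t}.
\]
Here $R_t(y)$ is the best reply of type $t$ to a peer average $y$, and $L(t,y)$ is the resulting conformity loss. The best reply is increasing in both $t$ and $y$.

For $S\subseteq N$ and $y\in[\ell,h]^N$, let $\operatorname{av}^S_i(y)$ be the mean of $y$ over the neighbors of $i$ in $S$, or $t_i$ if there are none. Define $F_S(y)_i=R_{t_i}(\operatorname{av}^S_i(y))$ for all $i\in N$, including those outside $S$.

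\begin{lemma}[Reduced form]\label{lem:reduced}
The map $F_S$ has a unique fixed point $y^S\in[\ell,h]^N$. If $F_S(y)\le y$ then $y^S\le y$, and if $F_S(y)\ge y$ then $y^S\ge y$. With $\bar y_i^S=\operatorname{av}^S_i(y^S)$, each $i\in N_I$ plays $y_i^{N_I}$ and obtains
\begin{equation}\label{eq:V}
V_i(s)=m_I+\beta d_{i,I}+q_I\bigl[t_i-L(t_i,\bar y_i^{N_I})\bigr].
\end{equation}
\end{lemma}

This is a rescaled form of the expressions in \citet[Lemma~1 and the proof of Proposition~1]{GT}.

\subsection{Stage 1: identities}

By \eqref{eq:V}, an individual whose neighbors all hold $I$ weakly prefers $I$ to $J$ if and only if their loss under $I$ is at most
\begin{equation}\label{eq:K}
K_{IJ}(t_i)+(d_i-1)\frac{\beta}{q_I},\qquad\text{where}\quad K_{IJ}(t)=\frac{\beta+m_I-m_J+(q_I-q_J)t}{q_I}.
\end{equation}
Thus $K_{IJ}(t)$ is the largest loss that a leaf of type $t$ accepts in order to stay with its neighbor. In what follows, $T$ denotes one of the endpoints $\ell,h$, and $T'$ denotes the other.

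\begin{definition}
A \emph{tolerance} is an affine function $K$ on $[\ell,h]$ with slope less than one. A pair $(t,y)\in[\ell,h]^2$ is \emph{$T$-strained} for $K$ if $y$ lies weakly between $t$ and $T$ and $L(t,y)>K(t)$.
\end{definition}

Every $K_{IJ}$ is a tolerance. An $h$-strained leaf finds its neighbor's action too high, and an $\ell$-strained leaf finds it too low.

\begin{example}[No pure equilibrium]\label{ex:dyad}
Take two linked individuals with abilities $1/2$ and $2$, and two identities with equal status and norm $0$. Let $(\alpha,\beta,\gamma)=(3,1/40,1)$, so that the types are $1$ and $2$ and $q_I=1/6$. With a shared identity the actions are $(5/4,3/2)$, and the conformity costs $q_IL$ are $1/48$ and $1/32$. The first individual strictly prefers to match and the second to mismatch.
\end{example}

\section{Existence of pure-strategy equilibria}\label{sec:exist}

\subsection{Cascades of departures}

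Let $\xi_T\in(0,1)$, $\delta_T$ and $\kappa_T$ be given by
\begin{equation}\label{eq:xi}
\frac{\xi_T^2}{1-\xi_T}=\frac{(1+\ell)(1+h)}{T},\qquad \delta_T=(1-\xi_T)\Delta,\qquad \kappa_T=\frac{\xi_T^2\Delta^2}{1+T'}=\frac{\Delta\delta_T}{\rho_T},
\end{equation}
and put $\kappa=\max\{\kappa_\ell,\kappa_h\}$. Let also
\[
c_T=\frac{(1+T)^2}{1+2T},\qquad \phi_T(y)=\frac{R_T^{-1}(y)}{1+y}=\frac{1+T}{T}-\frac{1+2T}{T(1+y)} .
\]

\begin{definition}\label{def:safe}
A tolerance $K$ is \emph{tame} if $K(T')\ge\kappa_T$ for both $T$. For tame $K$ let
\begin{equation}\label{eq:Theta}
\Theta_T(K)=\int_\ell^h\sup\left\{\frac{\phi_T'(y)}{|\phi_T(y)-\rho_t|}\ :\ (t,y)\text{ is $T$-strained for }K\right\}dy,
\end{equation}
where an empty supremum is zero. A tolerance is \emph{safe} if it is tame and
\[
\Theta_T(K)\le\log(1+1/c_T)\qquad\text{for both }T.
\]
\end{definition}

The integrand is explicit. Where it is nonzero, it equals the value of the fraction at the root $t$ of the quadratic $(y-t)^2=(1+t)K(t)$ that lies between $T'$ and $y$.

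To interpret the definition, consider a hub of type $T$. Suppose that its same-identity neighbors are $a$ individuals who play $T$ and $k$ leaves of types $t_1,\dots,t_k$. Its action $y$ satisfies
\begin{equation}\label{eq:hub}
\phi_T(y)=\frac{ac_T\rho_T+\sum_j\rho_{t_j}}{ac_T+k}.
\end{equation}
When a leaf of type $t$ departs, $|\phi_T(y)-\rho_t|$ is multiplied by $(ac_T+k)/(ac_T+k-1)$. A cascade that drives out all $k$ leaves therefore contributes at least $\log(1+k/(ac_T))$ to \eqref{eq:Theta}. Safety says that those who depart cannot outnumber those who stay.

\begin{lemma}[Critical intercept]\label{lem:sigma}
For $q,q'>0$ there is a number $\sigma(q,q')$ such that the tolerance $t\mapsto[u+(q-q')t]/q$ is safe if and only if $u\ge\sigma(q,q')$. The function $\sigma$ is convex and homogeneous of degree one. Moreover $\sigma_0<\sigma<\sigma_1$, where
\[
\sigma_0(q,q')=\max_T\{q\kappa_T+(q'-q)T'\},\qquad \sigma_1(q,q')=\max_T\Bigl\{\frac{q\Delta^2}{1+T'}+(q'-q)T'\Bigr\}.
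\]
\end{lemma}

In particular, $K_{IJ}$ is safe if and only if $\beta+m_I-m_J\ge\sigma(q_I,q_J)$. It is tame if and only if the same inequality holds with $\sigma_0$.

\subsection{The existence threshold}

Define
\begin{equation}\label{eq:betastar}
\beta^*=\max\Bigl\{\sigma(\oq,\oq),\ \tfrac12\bigl[\sigma(\oq,\uq)+\sigma(\uq,\oq)\bigr]\Bigr\}.
\end{equation}
This number depends only on $\alpha$, $\gamma$ and the bounds on abilities and norms.

\begin{theorem}[Sharp threshold for pure-strategy identity equilibria]\label{thm:main}
\mbox{}\\
Every society has a pure equilibrium if and only if $\beta\ge\beta^*$. More precisely:
\begin{enumerate}[(i)]
\item \textbf{Existence.} If $\beta\ge\beta^*$, every society has a pure equilibrium in which all individuals share one identity, except for a possibly empty set of pairwise unlinked individuals of degree at most two. For rational data, such an equilibrium can be found in polynomial time.
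\item \textbf{Non-existence and hardness.} If $\beta<\beta^*$, some society with two identities has no pure equilibrium. Moreover, there are two fixed identities and a fixed finite set of abilities, all within the given bounds, for which it is NP-hard to decide whether a society has a pure equilibrium.
\end{enumerate}
\end{theorem}

The threshold is the same for each fixed $M\ge2$, because strictly dominated identities of very low relative status can be added to a counterexample.

\subsection{Given statuses and norms}

Theorem~\ref{thm:main} rests on two results that hold the identities fixed.

\begin{proposition}[One safe identity suffices]\label{prop:exist}
Suppose that some identity $I$ satisfies $\beta\ge q_I\kappa$ and that $K_{IJ}$ is safe for every $J\ne I$. Then for every network and all types in $[\ell,h]$, there is a pure equilibrium in which the individuals outside $N_I$ are pairwise unlinked and have degree at most two.
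\end{proposition}

\begin{proposition}[Two unsafe identities]\label{prop:hard}
Suppose that there are two identities $A,B$ and that neither $K_{AB}$ nor $K_{BA}$ is safe. Then some network with types in $[\ell,h]$ has no pure equilibrium. If both tolerances are also tame, deciding existence is NP-hard, even with types drawn from a fixed finite set.
\end{proposition}

Together they identify the status differences at which existence can fail.

\begin{corollary}[Critical status differences]\label{cor:status}
Let there be two identities, with $\beta\ge\kappa\max\{q_A,q_B\}$. Some network with types in $[\ell,h]$ has no pure equilibrium if and only if
\[
\beta-\sigma(q_B,q_A)<m_A-m_B<\sigma(q_A,q_B)-\beta .
\]
\end{corollary}

Since $\kappa<\Delta^2$, the lower bound on $\beta$ in Corollary~\ref{cor:status} is of second order in the spread of types. When norms can differ, $\beta^*$ is of first order, as the next section shows.

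\section{Monomorphic equilibria and coexistence}\label{sec:mono}

An equilibrium is \emph{monomorphic} if everyone holds the same identity. Let
\[
\beta^{\mathrm m}=\max\left\{\frac{\oq\Delta^2}{1+\ell},\ \frac12\left[(\oq-\uq)\Delta+\frac{\oq\Delta^2}{1+\ell}+\frac{\uq\Delta^2}{1+h}\right]\right\}.
\]

\begin{corollary}[Monomorphic threshold]\label{cor:mono}
Every society has a monomorphic equilibrium if and only if $\beta\ge\beta^{\mathrm m}$. Furthermore,
\[
\frac{3-\sqrt5}{2}\,\beta^{\mathrm m}<\xi_h^2\,\beta^{\mathrm m}<\beta^*<\beta^{\mathrm m}.
\]
\end{corollary}

For $\beta^*\le\beta<\beta^{\mathrm m}$, pure equilibria always exist, but in some societies all of them involve coexistence.

As $\alpha\to0$ or $\alpha\to\infty$ we have $\xi_h\to1$, so the closed form $\beta^{\mathrm m}$ is asymptotically exact. In particular,
\[
\lim_{\alpha\to0}\beta^*=\frac{(1+\gamma\overline v)^2-(1+\gamma\underline v)^2}{4}\left(\frac{\overline w}{1+\gamma\overline w}-\frac{\underline w}{1+\gamma\underline w}\right),
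\]
which is positive when $\underline v<\overline v$. At $\alpha=0$ the game has a potential, and hence a pure equilibrium for every $\beta$. Arbitrarily weak peer pressure thus removes the guarantee of existence on a range of $\beta$ that does not shrink to zero.

\section{Conclusions}\label{sec:concl}

With heterogeneous abilities, the identity game is guaranteed a pure equilibrium exactly when $\beta\ge\beta^*$. The same number separates the range in which an equilibrium is easy to construct from the range in which existence is hard to decide. It is determined by whether a cascade of departures among one individual's contacts can reach a majority of them.

The theorem covers all conformity parameters and all ranges of abilities and norms. For a particular list of statuses and norms, our criterion is exact under the conditions of Corollary~\ref{cor:status}. Outside those conditions, Propositions~\ref{prop:exist} and~\ref{prop:hard} give sufficient conditions only, and we leave the exact boundary open.

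\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Proofs}

Types and actions lie in $[\ell,h]$ throughout. Several arguments are written for $T=h$. Their \emph{mirror images}, for $T=\ell$, exchange $h$ with $\ell$ and reverse the order of types and actions, so that $h-\delta_h$ becomes $\ell+\delta_\ell$. Where the two cases need different arguments, we give both. We will use the identities
\begin{equation}\label{eq:ids}
R_T^{-1}(y)=y+\frac{y-T}{T},\qquad T-R_T^{-1}(y)=c_T(1+y)\bigl(\rho_T-\phi_T(y)\bigr).
\end{equation}
Equation \eqref{eq:hub} follows from the second, because the actions of the hub's neighbors average to $R_T^{-1}(y)$.

\subsection{Proof of Lemma \ref{lem:reduced}}

Since $R_t(y)$ lies between $t$ and $y$, the map $F_S$ sends $[\ell,h]^N$ to itself. It is affine, preserves order, and is a contraction with modulus $\rho_h$ in the maximum norm. Iterating it gives the first two claims.

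For $d_{i,I}>0$, substitution in \eqref{eq:U} gives
\[
U_i=m_I+\beta d_{i,I}+q_I\bigl[2y_i-y_i^2/t_i-(y_i-\bar y_i)^2\bigr].
\]
For type $t$ and peer average $y$, the bracket is maximized at $R_t(y)$, with value
\begin{equation}\label{eq:value}
\rho_t(1+y)^2-y^2=t-L(t,y).
\end{equation}
For $d_{i,I}=0$ the last term of the bracket is absent, and both the maximizer and the maximum equal $t_i$. This agrees with the convention $\bar y_i=t_i$. \done

\subsection{Two auxiliary lemmas}

The right side of the first equation in \eqref{eq:xi} exceeds $1$ for $T=h$. For $T=\ell$ it is larger still and exceeds $4$. Hence
\begin{equation}\label{eq:xibounds}
\xi_h>\frac{\sqrt5-1}{2}>\frac35,\qquad \xi_\ell>\max\Bigl\{\xi_h,\frac45\Bigr\}.
\end{equation}
Put $e_h=R_h^{-1}(h-\delta_h)=h-\delta_h/\rho_h$ and $e_\ell=R_\ell^{-1}(\ell+\delta_\ell)=\ell+\delta_\ell/\rho_\ell$. By \eqref{eq:xi} we have $\delta_T/\rho_T<\Delta/(1+T')$, so
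\begin{equation}\label{eq:order}
\ell+\delta_\ell<R_\ell(h)<e_h<h-\delta_h,\qquad \ell+\delta_\ell<e_\ell<R_h(\ell)<h-\delta_h .
\end{equation}

\begin{lemma}\label{lem:strain}
Let $K$ be tame. The following statements and their mirror images hold. In (a)--(c), the pair $(t,y)$ is $h$-strained.
\begin{enumerate}[(a)]
\item If $\tilde t\le t$ and $\tilde y\ge y$, then $L(\tilde t,\tilde y)-K(\tilde t)\ge L(t,y)-K(t)$. In particular, $(\tilde t,\tilde y)$ is $h$-strained.
\item $y>h-\delta_h$ and $R_t(y)<R_h^{-1}(y)-\delta_h$.
\item $R_t(z)<e_h\le R_h^{-1}(\tilde z)$ for all $z$ and all $\tilde z\ge h-\delta_h$.
\item Any pair $(t,z)$ with $R_t(z)>h-\delta_h$ satisfies $L(t,z)\le K(t)$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} A tame tolerance is positive. The convex function $L(\cdot,y)-K$ is negative at $y$ and positive at $t<y$, so it is decreasing on $[\ell,t]$. Also $L(\tilde t,\cdot)$ is increasing above $\tilde t$. This proves (a).

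By (a), $L(\ell,y)>\kappa_h=L(\ell,h-\delta_h)$, so $y>h-\delta_h$. Since $K$ is affine and $K(h)>0$, we have $K(t)\ge\kappa_h(h-t)/\Delta\ge\kappa_h(y-t)/\Delta$. As $L(t,y)=(y-t)(y-R_t(y))$, it follows that
\begin{equation}\label{eq:pull}
y-R_t(y)>\kappa_h/\Delta=\delta_h/\rho_h=\delta_h+\delta_h/h .
\end{equation}
By \eqref{eq:ids}, $R_h^{-1}(y)>y-\delta_h/h$, which completes (b). Applying \eqref{eq:pull} to the strained pair $(t,h)$ gives $R_t(h)<e_h$, and hence (c).

In (d), the pair is not $h$-strained, by (c). Also $R_h(z)>h-\delta_h$, so $z>e_h>\ell+\delta_\ell$. By the mirror image of (b), the pair is not $\ell$-strained either. \done

\medskip
The next lemma allows any individual who wants to leave to be treated as a leaf.

\begin{lemma}\label{lem:degree}
Let $K$ be tame, $\lambda\ge\kappa$ and $d\ge2$. Suppose that the mean $\bar z$ of the actions $z_1,\dots,z_d$ lies between $t$ and $T$, and that $L(t,\bar z)>K(t)+(d-1)\lambda$. Then $d=2$ and $T=h$. Moreover, there is a type $\hat t$, depending only on $t$, such that $(\hat t,z_1)$ and $(\hat t,z_2)$ are $h$-strained and
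\begin{equation}\label{eq:virtual}
R_t\Bigl(\frac{z+h}{2}\Bigr)\le R_{\hat t}(z)\qquad\text{for all }z\ge h-\delta_h .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Lemma~\ref{lem:strain}(a) gives $L(T',\bar z)>d\kappa_T$, that is,
\begin{equation}\label{eq:sqrt}
|\bar z-T'|>\sqrt d\,\xi_T\Delta .
\end{equation}
Thus $d\xi_T^2<1$, and \eqref{eq:xibounds} forces $d=2$ and $T=h$. Write $\delta=\delta_h$, so that $\delta<\frac25\Delta$. Since $\xi_h<1/\sqrt2$, the Cauchy--Schwarz inequality gives
\[
\bigl(1+\sqrt{\ell/h}\bigr)^2\le(1+\ell)\Bigl(1+\frac1h\Bigr)=\frac{\xi_h^2}{1-\xi_h}<1+\frac1{\sqrt2}<\frac{16}{9}.
\]
Hence $\ell<h/9$, and so $\Delta>\frac56h$.

Let $z\in\{z_1,z_2\}$ and $r=h-z$. Then $\bar z\le h-r/2$, so \eqref{eq:sqrt} gives $\Delta-r/2>\sqrt2(\Delta-\delta)$. As $\Delta>\frac52\delta$, we obtain $r<(5-3\sqrt2)\delta<\frac56\delta$.

Define $\hat t$ by
\[
\rho_{\hat t}=\rho_t\,\frac{1+h-\delta/2}{1+h-\delta}.
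\]
Lemma~\ref{lem:strain}(c) gives $\rho_t(1+h)<h-\delta$, so $\rho_{\hat t}<\rho_{h-\delta}$ and $t<\hat t<h-\delta<z$. The two sides of \eqref{eq:virtual} agree at $h-\delta$ and the right side has the larger slope, so \eqref{eq:virtual} holds.

Finally we use \eqref{eq:value}, together with $(1+h-r/2)^2\ge(1+z)(1+z+r)$ and $(1+z)/(1+h-\delta)<5/3$:
\begin{align*}
\bigl[\hat t-L(\hat t,z)\bigr]-\bigl[t-L(t,h-\tfrac r2)\bigr]
&=\rho_{\hat t}(1+z)^2-\rho_t(1+h-\tfrac r2)^2+hr-\tfrac34r^2\\
&\le R_t(z)\Bigl[\frac{\delta(1+z)}{2(1+h-\delta)}-r\Bigr]+hr\\
&\le h\bigl(\tfrac56\delta-r\bigr)+hr<\Delta\delta<\kappa_h\le\lambda .
\end{align*}
Since $L(t,h-r/2)\ge L(t,\bar z)>K(t)+\lambda$, we get $L(\hat t,z)>K(t)+\hat t-t$. This exceeds $K(\hat t)$ because $K$ has slope less than one. \done

\subsection{Proof of Lemma \ref{lem:sigma}}

\step{Step 1: convexity.} Fix $T$. Let $E$ be the set of types with $|T-R_t(T)|\ge\delta_T/\rho_T$, which is an interval with endpoint $T'$. By Lemma~\ref{lem:strain}, every pair that is $T$-strained for a tame tolerance lies in the rectangle $t\in E$, $|T-y|\le\delta_T$. On this rectangle, $R_T^{-1}(y)-R_t(y)$ is positive if $T=h$ and negative if $T=\ell$. Indeed, for $T=h$ we have $R_t(y)\le R_t(h)\le e_h\le R_h^{-1}(y)$, and the two outer inequalities cannot both be equalities.

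Let $D=|R_T^{-1}(y)-R_t(y)|$, and let $f(t,y)$ be the fraction in \eqref{eq:Theta}. Then
\begin{equation}\label{eq:f}
f=\frac{1+2T}{T(1+y)D},\qquad |\partial_tf|=\frac{1+2T}{T(1+t)^2D^2},
\end{equation}
and $f$ increases as $t$ moves away from $T'$.

Both expressions in \eqref{eq:f} increase with $|T-y|$. To see this, note that $R_T^{-1}-R_t$ is increasing in $y$, so $D$ decreases with $|T-y|$. For $T=h$ so does $(1+y)D$. For $T=\ell$,
\[
\ell(1+y)D=(1+2\ell)(1+y)-\Bigl(1+\frac{\ell}{1+t}\Bigr)(1+y)^2,
\]
whose derivative in $y$ is less than $1+2\ell-2(1+y)<0$.

For tame $K$ put $\omega_K(t)=\max\{0,\,|T-t|-\sqrt{(1+t)K(t)}\}$. The pair $(t,y)$ is $T$-strained exactly when $|T-y|<\omega_K(t)$, so $\omega_K(t)\le\delta_T$. For each $y$, the strained types form an interval with endpoint $T'$, or the empty set. Fubini's theorem therefore gives
\[
\Theta_T(K)=\int_{|T-y|<\omega_K(T')}f(T',y)\,dy+\int_E\int_{|T-y|<\omega_K(t)}|\partial_tf(t,y)|\,dy\,dt .
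\]
Each integral over $y$ is an increasing convex function of the corresponding $\omega_K$. Each $\omega_K(t)$ is continuous, convex and nonincreasing in $K$. Thus $\Theta_T$ is finite, continuous, convex and nonincreasing on the tame tolerances. In particular, the safe tolerances form a convex set.

\step{Step 2: a tame tolerance with $K(T')=\kappa_T$ is not safe.} We drop the subscript $T$ on $\xi,\delta,c,\phi$.

Let $T=\ell$ and $y_0=\ell+\delta$. The pair $(h,y)$ is strained for $y<y_0$, so
\[
\Theta_\ell(K)\ge\log\Bigl(1+\frac{\phi(y_0)-\rho_\ell}{\rho_h-\phi(y_0)}\Bigr).
\]
By \eqref{eq:ids}, $c(1+y_0)(\phi(y_0)-\rho_\ell)=\delta/\rho_\ell$. By \eqref{eq:xi},
\[
(1+y_0)(\rho_h-\phi(y_0))=\delta+\frac{\xi\Delta}{1+h}-\frac\delta{\rho_\ell}=\frac{\delta}{\rho_\ell}\Bigl(\rho_\ell+\frac{1-\xi}{\xi}\Bigr)<\frac\delta{\rho_\ell},
\]
because $(1-\xi)/\xi=\xi\ell/[(1+\ell)(1+h)]<1-\rho_\ell$. Hence $\Theta_\ell(K)>\log(1+1/c)$.

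Let $T=h$. For $y=h-r$ with $0\le r<\delta$, the integrand in \eqref{eq:Theta} is $f(\tau,y)$, where $\tau\in(\ell,y)$ solves $L(\tau,y)=K(\tau)$. Since $K(\tau)\le\kappa_h+\tau-\ell$,
\[
(1+y)D=L(\tau,y)+y-\tau-\frac{r(1+y)}h\le\kappa_h+\Delta-r-\frac{r(1+h-r)}h .
\]
Write the mean of the right side over $r\in[0,\delta]$ as $\delta P$. By \eqref{eq:xi}, $\kappa_h/\delta=\Delta(1+h)/h$ and $\Delta/\delta=(1+\ell)(1+h)/h+1+\xi$. Therefore
\[
P=\frac{\kappa_h+\Delta}{\delta}-1-\frac1{2h}+\frac\delta{3h}=h+2+\frac1{2h}+\xi+\frac{\delta}{3h}<h+3+\frac1{2h}.
\]
Jensen's inequality and \eqref{eq:f} now give
\[
\Theta_h(K)\ge\frac{1+2h}{hP}>\frac{1+2h}{h^2+3h+\frac12}>\frac{1+2h}{(1+h)\sqrt{h^2+4h+2}}=\frac1{\sqrt{c(c+1)}}\ge\log\Bigl(1+\frac1c\Bigr).
\]
The third inequality holds because the squares of the two denominators differ by $h^2+5h+\frac74$. The last is $\log(1+x)\le x/\sqrt{1+x}$ for $x\ge0$.

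\step{Step 3: the function $\sigma$.} The tolerance in the lemma is tame exactly when $u\ge\sigma_0$, and it is not safe at $u=\sigma_0$ by Step~2. At $u=\sigma_1>\sigma_0$, neither pair $(T',T)$ is strained. By Lemma~\ref{lem:strain}(a) no pair is, so both integrals vanish. Continuity and monotonicity give a least safe value $\sigma\in(\sigma_0,\sigma_1)$.

Homogeneity is immediate. If triples $(u_k,q_k,q_k')$, $k=1,2$, define safe tolerances $K_k$, then their sum defines $(q_1K_1+q_2K_2)/(q_1+q_2)$, which is safe. So $\sigma$ is subadditive, and hence convex. \done

\subsection{Proof of Theorem \ref{thm:main}}

We use Propositions~\ref{prop:exist} and~\ref{prop:hard}, which are proved below.

\emph{(i)} Since $2\beta\ge\sigma(\oq,\uq)+\sigma(\uq,\oq)$, there is a real number $\tau$ such that
\begin{equation}\label{eq:tau}
\sigma(q,q')\le\beta+\tau(q'-q)
\end{equation}
at $(\oq,\uq)$ and at $(\uq,\oq)$. On the diagonal, $\sigma(q,q)=q\sigma(1,1)\le\sigma(\oq,\oq)\le\beta$. So \eqref{eq:tau} holds at the four corners of $[\uq,\oq]^2$, and by convexity on the whole square.

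Let $I$ maximize $m_I+\tau q_I$. For every $J\neq I$,
\[
\beta+m_I-m_J\ge\beta+\tau(q_J-q_I)\ge\sigma(q_I,q_J),
\]
so $K_{IJ}$ is safe. Also $\beta\ge\sigma(q_I,q_I)>q_I\kappa$. Proposition~\ref{prop:exist} therefore applies. Its construction solves $O(n^2)$ linear systems. Running it for each identity and checking the output takes polynomial time.

\emph{(ii)} By \eqref{eq:betastar}, we can choose $q_A=\oq$ and $q_B\in\{\uq,\oq\}$ with $2\beta<\sigma(q_A,q_B)+\sigma(q_B,q_A)$. Through the statuses, we can give $u_A=\beta+m_A-m_B$ and $u_B=\beta+m_B-m_A$ any values that sum to $2\beta$. Let $\Sigma=\sigma_0(q_A,q_B)+\sigma_0(q_B,q_A)$.

If $2\beta\ge\Sigma$, place each of $u_A,u_B$ in its interval $[\sigma_0,\sigma)$. Both tolerances are then tame and not safe, and Proposition~\ref{prop:hard} applies.

If $2\beta<\Sigma$, regard $\Sigma$ as a function of $h$. It is continuous and tends to zero as $h\downarrow\ell$, so it equals $2\beta$ at some $\tilde h\in(\ell,h)$. Set $u_A,u_B$ equal to the two values of $\sigma_0$ for the interval $[\ell,\tilde h]$. Relative to that interval, both tolerances are tame and not safe, so Proposition~\ref{prop:hard} applies with types in $[\ell,\tilde h]$. \done

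\subsection{Proof of Proposition \ref{prop:exist}}

Let $\lambda=\beta/q_I\ge\kappa$. For each $i$, choose $J_i\ne I$ to maximize $m_J+q_Jt_i$ over $J\ne I$, and write $K_i=K_{IJ_i}$. Say that $i\in N$ is \emph{$T$-strained at $S$} if $\bar y_i^S$ lies between $t_i$ and $T$ and
\[
L(t_i,\bar y_i^S)>K_i(t_i)+(d_i-1)\lambda .
\]
Since $y_i^S=R_{t_i}(\bar y_i^S)$, being $h$-strained is preserved when $y^S$ rises, and being $\ell$-strained is preserved when $y^S$ falls. We call the elements of $N\setminus S$ \emph{outsiders}. The set $S$ is \emph{tidy} if every outsider is strained at $S$ and has all their neighbors in $S$.

\step{Step 1: neighbors of strained individuals.} Let $j$ be $h$-strained at $S$, with all their neighbors in $S$, and let $i$ be one of them. By Lemma~\ref{lem:degree}, $d_j\le2$. Put $\hat t_j=t_j$ if $d_j=1$, and otherwise take $\hat t_j$ from that lemma. Then $(\hat t_j,y_i^S)$ is $h$-strained for $K_j$, and $y_j^S\le R_{\hat t_j}(y_i^S)$. Since $\bar y_i^S\ge R_h^{-1}(y_i^S)$, Lemma~\ref{lem:strain}(b)--(d) gives
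\begin{equation}\label{eq:gap}
y_i^S>h-\delta_h,\qquad y_j^S<\bar y_i^S-\delta_h,\qquad y_j^S<e_h,
\end{equation}
and
\begin{equation}\label{eq:content}
L(t_i,\bar y_i^S)\le K_{IJ}(t_i)\qquad\text{for all }J\ne I.
\end{equation}
If $j$ is $\ell$-strained instead, then $j$ is a leaf, and \eqref{eq:content} and the mirror image of \eqref{eq:gap} hold.

In either case $i$ is not strained. At a tidy set, therefore, no strained individual is linked to an outsider. The argument above then applies to every strained individual, so the strained individuals are pairwise unlinked.

\step{Step 2: monotonicity.} Let $S$ be tidy. Form $S'$ by adding some $h$-strained outsiders and removing some $\ell$-strained members. Consider any $i$ whose neighbors in $S$ and in $S'$ differ. The sum of $y_j^S-\bar y_i^S$ over their neighbors $j\in S$ is zero. By \eqref{eq:gap} and its mirror image, passing to $S'$ adds negative terms and removes positive ones. The new sum is negative, so $i$ has a neighbor in $S'$ and $\operatorname{av}_i^{S'}(y^S)<\bar y_i^S$. Hence
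\begin{equation}\label{eq:mono}
F_{S'}(y^S)\le y^S\qquad\text{and so}\qquad y^{S'}\le y^S .
\end{equation}
In the same way, removing an $h$-strained member of a tidy set weakly raises every coordinate.

\step{Step 3: construction.} A \emph{sweep} from a set removes $h$-strained members one at a time, recomputing actions after each removal, until none is left. Put $H_0=\varnothing$. In round $r$, sweep from $N\setminus H_r$. Let $O_r$ be the set removed, and put $S_r=N\setminus(H_r\cup O_r)$. If $S_r$ has no $\ell$-strained member, stop. Otherwise add one such member to $H_r$ to form $H_{r+1}$. The sets $H_r$ grow, so the procedure stops.

We claim that every set visited in round $r$ is tidy, with $H_r$ being $\ell$-strained and the other outsiders $h$-strained, and that $O_{r+1}\subseteq O_r$. In round $0$, each removal raises actions by Step~2, so earlier outsiders remain $h$-strained. By Step~1, they remain pairwise unlinked.

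Suppose that the claim holds in round $r$. Let $S=N\setminus(H_{r+1}\cup O)$ with $O\subseteq O_r$. Its outsiders are all strained at $S_r$, so they are pairwise unlinked. Step~2 gives $y^S\le y^{S_r}$. Thus all of $H_{r+1}$ is $\ell$-strained at $S$. Also, anyone who is $h$-strained at $S$ is $h$-strained at $S_r$, and so belongs to $O_r$. The sweep in round $r+1$ therefore visits only sets of this form. It starts at a tidy set, and each removal raises actions, so those it removes remain $h$-strained. This proves the claim.

From now on, $S=N\setminus(H\cup O)$ denotes the final set. It is tidy and has no strained member. Order $O$ by time of removal in the last sweep, and order $H$ by round. For an outsider $j$, let $W_j$ consist of $S$, $j$, and all later elements of the set ($O$ or $H$) that contains $j$. Then
\begin{equation}\label{eq:witness}
j\text{ is strained at }W_j,\text{ in the same direction as at }S.
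\end{equation}
For $j\in O$, this holds because $W_j$ is the set from which $j$ was removed. For $j\in H$ chosen from $S_r$, we have $W_j=S_r\cup(O_r\setminus O)$, so $y^{W_j}\le y^{S_r}$ by Step~2.

Assign identity $I$ to $S$ and identity $J_j$ to each outsider $j$. By \eqref{eq:K}, members of $S$ with no outsider neighbor play a best response. Two other classes of individuals remain.

\step{Step 4: outsiders do not return.} An outsider $j$ has no neighbor in any identity other than $I$, so $J_j$ is the best of those identities. By \eqref{eq:K}, it suffices to show that $j$ is strained at $S^+=S\cup\{j\}$. Let $j\in O$; the case $j\in H$ is the mirror image.

Let $Y_j$ be the cutoff such that $j$ is $h$-strained exactly when their peer average exceeds $Y_j$. Suppose that $\bar y_j^{S^+}\le Y_j$. Let $z$ be the point on the segment from $y^S$ to $y^{S^+}$ at which the mean over $j$'s neighbors equals $Y_j$. By \eqref{eq:mono}, and because $F_{S^+}$ is affine, we have $z\le y^S$ and $F_{S^+}(z)\le z$. Lemmas~\ref{lem:strain}(b) and~\ref{lem:degree}, applied at points of the segment approaching $z$, give $z_i\ge h-\delta_h$ for each neighbor $i$ of $j$.

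If $i$ is not a neighbor of $j$, then $F_S$ and $F_{S^+}$ agree in coordinate $i$, so $z_i=F_S(z)_i$. Hence $y_i^S-z_i\le\rho_h\max_k(y_k^S-z_k)$ for such $i$. The maximum of $y^S-z$ is therefore attained at a neighbor of $j$, and it is at most $\delta_h$.

Now take $k\in W_j\setminus S^+$ and a neighbor $i$ of $k$. We show that $z_k<R_{t_i}^{-1}(z_i)$, using \eqref{eq:gap} for $k$. If $i$ is linked to $j$, then
\[
R_{t_i}^{-1}(z_i)\ge e_h>y_k^S\ge z_k.
\]
If $i$ is not linked to $j$, then
\[
R_{t_i}^{-1}(z_i)=\operatorname{av}_i^S(z)\ge\bar y_i^S-\delta_h>y_k^S\ge z_k .
\]
Thus adding $W_j\setminus S^+$ keeps the peer average of each $i$ at or below $R_{t_i}^{-1}(z_i)$. This says that $F_{W_j}(z)\le z$, so $y^{W_j}\le z$. Then $\bar y_j^{W_j}\le Y_j$, which contradicts \eqref{eq:witness}.

\step{Step 5: neighbors of outsiders stay.} Let $i\in S$ have an outsider neighbor. By \eqref{eq:gap}, its mirror image and \eqref{eq:order}, $i$ cannot have neighbors in both $O$ and $H$. Suppose they lie in $O$; the other case is the mirror image. Let $a$ be the number of $i$'s neighbors in $S$. Fix $J\ne I$ held by $k\ge1$ neighbors $j_1,\dots,j_k$, listed in order. We show that $k<a$.

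Write $\phi=\phi_h$, $c=c_h$, $\tau_p=\hat t_{j_p}$, and let $z_p$ be the action of $i$ at $W_{j_p}$. By \eqref{eq:witness} and Step~1, the pair $(\tau_p,z_p)$ is $h$-strained for $K_{IJ}$.

At $W_{j_p}$, the peer average of $i$ is at least $R_h^{-1}(z_p)$. The $a$ neighbors in $S$ play at most $h$. Each $j_u$ with $u\ge p$ plays at most $R_{\tau_u}(z_p)$, by \eqref{eq:virtual} if its degree is two. Any other neighbor in $W_{j_p}$ belongs to $O$, and plays less than $R_h^{-1}(z_p)$ by Lemma~\ref{lem:strain}(c). Therefore
\[
a\bigl[h-R_h^{-1}(z_p)\bigr]\ge\sum_{u=p}^k\bigl[R_h^{-1}(z_p)-R_{\tau_u}(z_p)\bigr].
\]
The terms on the right are positive by Lemma~\ref{lem:strain}(c), so $a\ge1$. Dividing by $1+z_p$ and using \eqref{eq:ids}, we get
\[
\rho_{\tau_p}<\phi(z_p)\le G_p:=\frac{ac\rho_h+\sum_{u=p}^k\rho_{\tau_u}}{ac+k-p+1}.
\]
With $G_{k+1}=\rho_h=\phi(h)$, the definition of $G_p$ gives
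\[
\frac{G_{p+1}-\rho_{\tau_p}}{G_p-\rho_{\tau_p}}=\frac{ac+k-p+1}{ac+k-p}>1 .
\]
The pair $(\tau_p,y)$ is strained whenever $G_p\le\phi(y)\le G_{p+1}$. The pair $(\tau_1,y)$ is also strained when $\phi(y)$ is slightly below $G_1$. Consequently
\[
\log\Bigl(1+\frac1c\Bigr)\ge\Theta_h(K_{IJ})>\sum_{p=1}^k\int_{G_p}^{G_{p+1}}\frac{d\phi}{\phi-\rho_{\tau_p}}=\log\Bigl(1+\frac{k}{ac}\Bigr),
\]
and $k<a$.

It follows that $d_{i,J}\le a-1$ for every $J\ne I$. By \eqref{eq:V} and \eqref{eq:content}, the payoff of $i$ from $I$ is at least
\[
m_I+\beta a+q_I[t_i-K_{IJ}(t_i)]=m_J+\beta(a-1)+q_Jt_i,
\]
and this is at least the payoff from $J$. \done

\subsection{Proof of Proposition \ref{prop:hard}}

Consider an individual of type $t$ whose peer average would be $y$ under $A$ and $z$ under $B$. Their payoff advantage from $A$ is $\beta(d_{i,A}-d_{i,B})+\Psi(t,y,z)$, where
\[
\Psi(t,y,z)=m_A-m_B+(q_A-q_B)t-q_AL(t,y)+q_BL(t,z).
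\]
Fix an integer $\Gamma>\max|\Psi|/\beta$. An individual strictly prefers any identity that leads by at least $\Gamma$ among their neighbors.

We first build two components that use \emph{anchors}. An anchor is linked to one member of the component, holds a given identity, and plays a given action, which we call its \emph{level}. Step~3 replaces anchors by ordinary individuals.

\step{Step 1: tests.} Since $K_{AB}$ is not safe, Lemma~\ref{lem:sigma} gives $L(T',T)>K_{AB}(T')$ for some $T$. This means that $\Psi(T',T,T')<-\beta$. Likewise $\Psi$ takes a value above $\beta$, because $K_{BA}$ is not safe.

It follows that $\Psi$ has a zero $(t,y,z)$ in $(\ell,h)^3$ with $y\ne t$ and $z\ne t$. Otherwise $\Psi$ would have constant sign on each of the four convex regions cut out by the planes $y=t$ and $z=t$. These signs would agree, since $\Psi$ takes the same value at the four points $(t,t\pm\eta,t\pm\eta)$. By continuity, $\Psi$ could not then take both signs.

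At this zero $\partial_z\Psi\ne0$. So there are nearby zeros $(t,y_1,z_1)$ and $(t,y_2,z_2)$, with $y_1<y_2$ on the same side of $t$. Choose $\theta$ with $R_t(y_1)<\theta<R_t(y_2)$.

A \emph{test} has two unlinked \emph{players} of type $t$, both linked to a \emph{connector} of type $\theta$. For a large integer $b\ge\Gamma+2$, the connector has $b$ \emph{left} anchors of level $\theta$. Player $k$ has $3b$ left anchors of level $y_k$ and $3b+1$ \emph{right} anchors of level $z_k$.

Suppose that the left anchors hold $A$ and the right anchors hold $B$. The connector must choose $A$, so each player has $3b+1$ neighbors in each identity. As $b\to\infty$, the connector's peer average tends to $\theta$, and player $k$'s action under $A$ tends to $R_t(y_k)$. The connector's action $x$ is the root of $\sum_j[r_j(x)-R_\theta^{-1}(x)]=0$, where $r_j(x)$ is the action of its $A$-neighbor $j$ given $x$. This sum is strictly decreasing in $x$. For large $b$, player~1 adds a negative term by choosing $A$, and so strictly lowers $x$, whatever player~2 does. Similarly, player~2 strictly raises $x$ by choosing $A$.

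Each player's loss under $A$ thus takes two distinct values, according to the other's choice. Since $y_1$ and $y_2$ lie on the same side of $t$, the other's choice of $A$ raises this loss for one player and lowers it for the other. Both values tend to $L(t,y_k)$ as $b\to\infty$. For large $b$, a small change in $z_k$ therefore makes player $k$ indifferent at the midpoint of the two values. This change affects only that player's payoff from $B$. Now one player strictly prefers to match and the other strictly prefers to mismatch. These finitely many strict comparisons persist if all anchors play within a small $\varepsilon>0$ of their levels.

Divide the left anchors into three groups, each with $b$ anchors of each player, and put the connector's anchors in the first group. Divide the right anchors into three groups with $b$, $b$ and $b+1$ anchors of each player. When each group is unanimous, the test has two properties.
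\begin{enumerate}[(T1)]
\item If the left groups hold $A$ and the right groups hold $B$, its three members cannot all play best responses.
\item If the number of groups holding $A$ is not three, they can.
\end{enumerate}
For (T2), the connector follows its anchors and each player follows a lead of at least $2b-2\ge\Gamma$.

\step{Step 2: stars.} Let $K=K_{AB}$ if this is tame. Otherwise let $K$ be $K_{AB}$ plus the least constant that makes it tame. In both cases $K\ge K_{AB}$, and $K$ is not safe, by Lemma~\ref{lem:sigma}. Suppose that $\Theta_h(K)>\log(1+1/c_h)$; the other case is the mirror image. Write $c=c_h$ and $\phi=\phi_h$.

The supremum in \eqref{eq:Theta} can be restricted to a countable dense set of types. By monotone convergence, finitely many types already give an integral above $\log(1+1/c)$. The maximizing type is then a step function of $y$. Moving its breakpoints slightly toward $h$, we obtain actions $y_1<\dots<y_{p+1}=h$ and types $\tau_1,\dots,\tau_p$ such that each $(\tau_k,y_k)$ is $h$-strained and
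\[
\prod_{k=1}^p\frac{\phi(y_{k+1})-\rho_{\tau_k}}{\phi(y_k)-\rho_{\tau_k}}>1+\frac1c .
\]
Put $\nu_{p+1}=c$, and let $\nu_k/\nu_{k+1}$ equal the $k$th factor. Then $\nu_k>\nu_{k+1}$ and $\nu_1>c+1$. By backward induction,
\begin{equation}\label{eq:nu}
\nu_k\phi(y_k)=c\rho_h+\sum_{j=k}^p(\nu_j-\nu_{j+1})\rho_{\tau_j}.
\end{equation}
An \emph{$A$-star} has a hub of type $h$ with $a$ anchors of level $h$ and, for each $k$, a class of $\lfloor a(\nu_k-\nu_{k+1})\rfloor$ leaves of type $\tau_k$. The hub may also have up to $D_0$ further neighbors, whose behavior is arbitrary. Suppose that the anchors hold $A$ and play within $\varepsilon$ of their level. We claim that the following hold when $\varepsilon$ is small, independently of $a$ and $D_0$, and $a$ is large given $D_0$.
\begin{enumerate}[(S1)]
\item If the hub and the leaves play best responses, the hub holds $B$.
\item If $K_{BA}$ is tame, the hub and the leaves play best responses when they all hold $B$.
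\end{enumerate}
Since $\nu_1-c>1$, we may assume that there are at least $a+D_0+\Gamma$ leaves. The hub therefore follows them whenever they are unanimous.

For (S1), suppose that the hub holds $A$. Then some leaf holds $A$; let $k$ be the first class with such a leaf. With exact anchors and no further neighbors, \eqref{eq:hub} expresses $\phi$ at the hub's action as a weighted mean. It is the mean in \eqref{eq:nu}, with weakly smaller weights on the numbers $\rho_{\tau_j}$. These numbers lie below $\phi(y_k)$ by Lemma~\ref{lem:strain}(c), so the hub plays at least $y_k$. Inexact anchors and further neighbors change this action by an amount $e\le\rho_h(e+\varepsilon+D_0\Delta/a)$, that is, by at most $h(\varepsilon+D_0\Delta/a)$. When this is small, the leaf is still strained and strictly prefers $B$, a contradiction.

For (S2), each leaf plays at most $\max_kR_{\tau_k}(h)<e_h$. For large $a$ the hub's peer average is thus below $e_h$, and its action is below $h-\delta_h$. Its action is also at least $R_h(\ell)>\ell+\delta_\ell$. By Lemma~\ref{lem:strain}(b) and its mirror image, no leaf is strained for $K_{BA}$.

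A \emph{$B$-star} is built in the same way, with the identities exchanged.

\step{Step 3: wires.} Fix an $\varepsilon$ that works for tests and for both kinds of star. Choose integers $Q>\Gamma$ and $r\ge1$ with $\rho_h^{r+1}\Delta+h\Delta/Q<\varepsilon$. A \emph{source} is a set of at least $Q^{r+1}$ individuals. To \emph{feed} an anchor of level $\theta$ from a source, create new layers $P_0,\dots,P_r$ of individuals of type $\theta$, with $|P_k|=Q^k$. The single member of $P_0$ serves as the anchor. Let $P_{r+1}$ be the source, and link everyone in $P_k$ to everyone in $P_{k+1}$ for $0\le k\le r$. We call these new layers a \emph{wire}.

A member of $P_k$ has at least $Q^{k+1}$ neighbors in $P_{k+1}$ and at most $Q^k$ other neighbors. If the source is unanimous, the members of the wire therefore all play best responses exactly when they all copy it.

Consider any profile in which the wire and its source share an identity, and let $\eta_k$ be the largest distance from $\theta$ of an action in $P_k$. Then $\eta_k\le\rho_h(\eta_{k+1}+\Delta/Q)$ and $\eta_{r+1}\le\Delta$, so $\eta_0<\varepsilon$. This bound holds whatever anyone else chooses. In particular, it holds after any deviation by a member of the component to which the anchor is attached.

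\step{Step 4: cliques.} Take a clique of $C$ individuals of type $\ell$, all with the same $D_1$ outside neighbors. Suppose that $C/(D_1+\Gamma)$ exceeds a large constant. If the clique is unanimous, its members play best responses.

Conversely, the clique is unanimous in every equilibrium. If it were not, each identity would be held by at least $(C-D_1-\Gamma)/2$ members. After any one member switches, each member would have at most a small fraction $\eta$ of their same-identity neighbors outside the clique. The largest distance $e$ of a member's action from $\ell$ would satisfy $e\le\rho_\ell(e+\eta\Delta)$. For a large enough constant, the switcher's conformity cost would thus be less than $\beta$. Now take two members with different identities and add their gains from switching. The terms $m_I+q_I\ell$ cancel, and the social benefits contribute $2\beta$. The sum is positive, so one of the two gains by switching.

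\step{Step 5: the reduction.} The Set Splitting problem asks, for a finite family of sets of size at most three, whether their elements can be colored with two colors so that no set is monochromatic. It is NP-complete \citep[problem SP4, due to Lov\'asz]{GJ}. We write each set as a triple, repeating elements if necessary.

Given an instance, create a clique $Z_u$ for each element $u$, and two more cliques $X$ and $Y$. Create $Q^{r+1}$ $A$-stars with anchors fed from $X$, and let $X'$ be the set of their hubs. Create $Q^{r+1}$ $B$-stars with anchors fed from $Y$, and let $Y'$ be the set of their hubs. Denote a test by the sources that feed its three left groups and its three right groups. Add the tests
\begin{equation}\label{eq:tests1}
(Y,Y,Y;\,X',X',X')\qquad\text{and}\qquad(Y',Y',Y';\,X,X,X).
\end{equation}
For each triple $(u_1,u_2,u_3)$ and each $W\in\{X,Y\}$, add the tests
\begin{equation}\label{eq:tests2}
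(W,W,W;\,Z_{u_1},Z_{u_2},Z_{u_3})\qquad\text{and}\qquad(Z_{u_1},Z_{u_2},Z_{u_3};\,W,W,W).
\end{equation}

The sizes are fixed in the following order. The test and $\varepsilon$ come first, and then $Q$ and $r$. These bound the number $D_0$ of wire neighbors of a hub, which determines $a$. None of these choices depends on the instance. Last, each clique is sized as in Step~4. The resulting network is connected, has size linear in the instance, and uses a fixed finite set of types.

Suppose that it has a pure equilibrium. Every clique is unanimous. If $X$ and $Y$ both held $A$, then $X'$ would hold $B$ by (S1), and the first test in \eqref{eq:tests1} would contradict (T1). If both held $B$, the second test would. So $X$ and $Y$ hold different identities. If the three cliques of some triple all held the same identity, one of the tests in \eqref{eq:tests2} would contradict (T1). The identities of the cliques $Z_u$ therefore split every set.

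This argument does not require $K_{AB}$ or $K_{BA}$ to be tame. Applied to an instance with no valid coloring, it gives a network with no pure equilibrium.

Conversely, suppose that both tolerances are tame and that a valid coloring exists. Give each $Z_u$ the identity corresponding to its color. Give identity $A$ to $X$ and to the hubs and leaves of the $B$-stars. Give identity $B$ to $Y$ and to the hubs and leaves of the $A$-stars. Let every wire copy its source. Cliques, wires and stars play best responses by Step~4, Step~3 and (S2). In \eqref{eq:tests1}, zero or six groups hold $A$. In \eqref{eq:tests2}, one, two, four or five do. By (T2), the profile extends to a pure equilibrium. \done

\subsection{Proof of Corollary \ref{cor:mono}}

Direct substitution shows that $\beta^{\mathrm m}$ is the expression \eqref{eq:betastar} with $\sigma_1$ in place of $\sigma$. Hence $\beta^*<\beta^{\mathrm m}$ by Lemma~\ref{lem:sigma}. The same lemma and \eqref{eq:xibounds} give
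\[
\beta^*>\max\Bigl\{\oq\kappa_h,\ \tfrac12\bigl[(\oq-\uq)\Delta+\oq\kappa_h+\uq\kappa_\ell\bigr]\Bigr\}\ge\xi_h^2\beta^{\mathrm m}>\frac{3-\sqrt5}{2}\,\beta^{\mathrm m}.
\]

Let $\beta\ge\beta^{\mathrm m}$. Since $\sigma_1$ is convex and homogeneous, the argument around \eqref{eq:tau} yields an identity $I$ with $\beta+m_I-m_J\ge\sigma_1(q_I,q_J)$ for all $J\ne I$. No pair is then strained for any $K_{IJ}$, so the all-$I$ profile is an equilibrium.

Let $\beta<\beta^{\mathrm m}$. We can choose two identities with $\beta+m_A-m_B<\sigma_1(q_A,q_B)$ and $\beta+m_B-m_A<\sigma_1(q_B,q_A)$. Take a clique of type $\ell$ and a clique of type $h$, join them by one link, and attach to each a leaf of the opposite type. At a monomorphic profile, the actions in the clique of type $T$ tend to $T$ as the cliques grow. The loss of its leaf therefore tends to $\Delta^2/(1+T')$. For large cliques, one of the two leaves is strained for $K_{AB}$, and one is strained for $K_{BA}$. Neither monomorphic profile is an equilibrium. \done

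\end{document}
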